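# A Short Proof of the Single Scale Estimate for Two Dimensional Many Fermion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** One renormalization group step for a two dimensional system of fermions at temperature zero is estimated in the sectorized norms of Feldman, Knörrer and Trubowitz. Their theorem is given a short and self-contained proof, which includes the improved power counting for the two legged vertex and for the non-ladder part of the four legged vertex. The improvements are obtained by comparing the Wick ordered flow equation with the Riccati equation obeyed by the sum of the ladders.

### Table of Contents

§I Introduction
§II Sectorized Norms and the Main Theorem
§III Bounds for Sectorized Propagators
§IV Contraction Estimates
§V The Wick Ordered Flow
§VI Overlapping Loops and Ladders
References
Notation

## I. Introduction

We give a new proof of the main result of [FKTo3], Theorem XV.3 there and Theorem II.5 below. It makes three assertions about one renormalization group step:

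- The sectorized norm of the interaction changes only a little.
- The two legged vertex that is generated is smaller than its power counting size by a factor of $\mathfrak l$, the length of a sector.
- The same gain holds for the change in the four legged vertex, once the ladders have been subtracted.

In [FKTo3] the theorem is deduced from Theorem VI.6 of [FKTr2], which in turn builds on [FKTr1]. Those papers organize the Feynman diagrams into annuli and locate overlapping loops inside the resulting expansion, using "tails" and an enlarged Grassmann algebra. This takes about seventy pages of [FKTr2]. We know of no other proof.

Here convergence and improvement are treated separately. We turn on the covariance gradually, so that the Wick ordered interaction obeys a differential equation whose right hand side has only two vertices. A plain tree bound, with no improvement, controls the solution. We then insert that bound into the equation.

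Terms in which the two vertices are joined by three or more lines gain a factor $\mathfrak l$. With two or four external legs, every other term either contains a two legged vertex or is the bubble. The sum of the ladders obeys a Riccati equation with the same bubble. The mismatch between the two equations, which is caused by antisymmetrization, again consists of two kernels joined by three lines. Both improved estimates then follow from linear inequalities.

Most of the ingredients are known. The flow equation is Polchinski's [P], in the Wick ordered form of Wieczerkowski [W]. The closest precursor of our argument is Salmhofer's paper [S], which shows that this form displays overlapping loops and isolates the bubble, and uses this order by order in perturbation theory. The tree formula is that of Brydges and Kennedy [BK]. For its use with Gram's inequality see [AR, SW], the earlier expansions [GK, L], and the recent variant [OS]. Sectors come from [FMRT] and overlapping loops from [FST]. Convergent expansions with improved power counting at positive temperature are developed in [DR, BGM]. The norms, and the estimates of §III and §IV in a slightly different form, are from [FKTo3]. We prove these estimates again. The new part is the nonperturbative comparison argument of §VI.

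No result of [FKTo1–3] or [FKTr1,2] is assumed. We use Gram's inequality, Cayley's formula, Plancherel's theorem and the elementary rules for Grassmann Gaussian integrals. The variants of the theorem for parameter derivatives and for momentum space norms are not discussed.

## II. Sectorized Norms and the Main Theorem

We recall the setting of [FKTo1–3]. Fix integers $r_0\ge0$, $r\ge2$ and a large scale parameter $M$. The dispersion relation $e(\mathbf k)$, $\mathbf k\in\mathbb R^2$, is $r+3$ times differentiable, and $F=\{e=0\}$ is the Fermi curve. Let $\varphi\in C_0^\infty([-2,2])$ take values in $[0,1]$ and equal one on $[-1,1]$. For $k=(k_0,\mathbf k)$ set
$$\nu^{(\ge j)}(k)=\varphi\big(M^{2j-1}(k_0^2+e(\mathbf k)^2)\big),\qquad \nu^{(j)}=\nu^{(\ge j)}-\nu^{(\ge j+1)}.$$
Thus $\nu^{(j)}=\nu\big(M^{2j}(k_0^2+e^2)\big)$ for a fixed $\nu\in C_0^\infty((0,\infty))$. The supports of $\nu^{(\ge j)}$ and of $\varphi\big(M^{2j-2}(k_0^2+e^2)\big)$ are called the $j^{\rm th}$ neighbourhood and the $j^{\rm th}$ extended neighbourhood. For $j\ge2$ they lie in a compact set on which $\nabla e\neq0$ and on which a $C^1$ projection $\pi_F$ onto $F$ is defined.

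Fields are indexed by $\xi=(x,\sigma,a)\in\mathcal B=\mathbb R^3\times\{\uparrow,\downarrow\}\times\{0,1\}$. An argument $\xi$ is Fourier transformed against $e^{i(-1)^a\langle k,x\rangle}$, where $\langle k,x\rangle=-k_0x_0+\mathbf k\cdot\mathbf x$. A function $G(k)$ defines the antisymmetric covariance that vanishes for $a=a'$ and is given by
$$G(\xi,\xi')=\delta_{\sigma,\sigma'}\int\frac{d^3k}{(2\pi)^3}\,e^{i\langle k,x-x'\rangle}G(k)\qquad\text{for } a=0,\ a'=1 .$$

**Definition II.1 (Sectors).** Let $j\ge2$ and $M^{-(j-3/2)}\le\mathfrak l\le M^{-(j-1)/2}$.

i) A sectorization $\Sigma$ is given by a cover of $F$ by arcs of length $\mathfrak l$. Each arc meets exactly two others, in overlaps of length between $\mathfrak l/16$ and $\mathfrak l/8$. For $s\in\Sigma$, the extended sector $\tilde s$ is the part of the $j^{\rm th}$ extended neighbourhood that projects to the arc $s$. We write $y=(\xi,s)$, and $\int dy$ includes the sum over $s$.

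ii) $\mathcal F_m(n;\Sigma)$ consists of the translation invariant kernels $f(\eta_1,\dots,\eta_m;y_1,\dots,y_n)$, antisymmetric in the $\eta_i\in\mathcal B$, whose Fourier transform vanishes unless the momentum of each leg $y_i$ lies in $\tilde s_i$.

iii) A sectorized Grassmann function is a sum
$$w=\sum_{m,n}\int d\eta\,dy\ w_{m,n}\ \phi(\eta_1)\cdots\phi(\eta_m)\,\psi(y_1)\cdots\psi(y_n)$$
with $w_{m,n}\in\mathcal F_m(n;\Sigma)$ antisymmetric also in the $y_i$. It represents a Grassmann function $\mathcal W$ with kernels $W_{m,n}$ if the Fourier transforms of $W_{m,n}$ and $\sum_{s_1,\dots,s_n}w_{m,n}$ agree whenever all $\psi$ momenta lie in the $j^{\rm th}$ neighbourhood.

iv) Let $u\in\mathcal F_0(2;\Sigma)$ be spin independent and particle number conserving. Then $\check u(k)=\sum_{s,s'}\check u_{s,s'}(k)$, where $\check u_{s,s'}$ is the Fourier transform of $u\big((\cdot,\sigma,1,s),(\cdot,\sigma,0,s')\big)$ with the delta function removed.

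All Grassmann functions are spin independent and particle number conserving, and hence even. In [FKTo3] this is part of having finite norm. The operations below preserve these symmetries. Field independent terms are always dropped.

Norms take values in the formal power series $A=\sum_{\delta\in\mathbb N_0^3}A_\delta t^\delta$ with coefficients in $[0,\infty]$. Inequalities and suprema are understood coefficientwise, $A_0$ is the constant term, and $\frac1{1-A}=\sum_{n\ge0}A^n$.

**Definition II.2 (Norms).** Let $f\in\mathcal F_m(n;\Sigma)$.

i) Fix all the sectors. If $m\ge1$, set $\|f\|_{1,\infty}=\sup_\eta\int|f|\,d\xi_1\cdots d\xi_n$. If $m=0$, set
$$\|f\|_{1,\infty}=\sum_\delta\frac{t^\delta}{\delta!}\ \max_{\mathcal D}\ \max_i\ \sup_{\xi_i}\int|\mathcal Df|\prod_{i'\ne i}d\xi_{i'} .$$
Here $\mathcal D$ runs over all products of decay factors. A decay factor is one component of the difference of the positions of two legs, and the three components occur $\delta_0,\delta_1,\delta_2$ times.

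ii) If $m\ge1$, then $|f|_{1,\Sigma}$ is the sum of $\|f\|_{1,\infty}$ over all sectors. If $m=0$ and $p\le n$, fix the sectors of $p$ legs and sum $\|f\|_{1,\infty}$ over the others. The maximum over all such choices is $|f|_{p,\Sigma}$. For $p>n$ set $|f|_{p,\Sigma}=0$.

iii) Let $\rho_{m;n}>0$ be nondecreasing in $n$ and obey
$$\rho_{m+m';n+n'-2}\le\rho_{m;n}\rho_{m';n'},\qquad \rho_{m+1;n-1}\le\rho_{m;n}\ \ (m\ge1),\qquad \rho_{1;n-1}\le\sqrt{\mathfrak lM^j}\,\rho_{0;n}.\tag{II.1}$$
Set
$$|f|_\Sigma=\rho_{m;n}\begin{cases}|f|_{1,\Sigma}+\mathfrak l^{-1}|f|_{3,\Sigma}+\mathfrak l^{-2}|f|_{5,\Sigma}&\text{if }m=0,\\ \mathfrak lM^{-2j}\,|f|_{1,\Sigma}&\text{if }m\ge1.\end{cases}$$

iv) Let $\mathfrak c_j$ be the series whose coefficient is $M^{j|\delta|}$ if $\delta_0\le r_0$ and $\delta_1+\delta_2\le r$, and $\infty$ otherwise. Fix any constant $\mathrm B>0$. For a series $X$ with $X_0<M^{-j}$, set
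$$\mathfrak e_j(X)=\frac{\mathfrak c_j}{1-M^jX},\qquad b=\sqrt{\frac{\mathrm B\,\mathfrak l}{M^j}},\qquad N_j(w;\alpha)=\frac{M^{2j}}{\mathfrak l}\,\mathfrak e_j(X)\sum_{m,n}(\alpha b)^n|w_{m,n}|_\Sigma .$$

**Definition II.3 (Renormalization group maps).** Let $d\mu_C$ be the Grassmann Gaussian measure with covariance $C$, and let $J(\xi,\xi')=(a-a')\delta_{\sigma,\sigma'}\delta(x-x')$. Set
$$\Omega_C(\mathcal W)=\log\int e^{\mathcal W(\phi,\psi+\zeta)}d\mu_C(\zeta),\qquad \tilde\Omega_C(\mathcal W)=\log\int e^{\phi J\zeta}\,e^{\mathcal W(\phi,\psi+\zeta)}d\mu_C(\zeta).$$
Wick ordering acts on $\psi$ only: $\ {:}\mathcal W{:}_C=\int\mathcal W(\phi,\psi+\zeta)\,d\mu_{-C}(\zeta)$.

**Definition II.4 (Ladders).** For four legged kernels $f,g$ and propagators $G,G'$, set
$$(f\circ g)(y_1,y_2,y_3,y_4)=\int dy\,dy'\,f(y_1,y_2,y,y')\,g(y,y',y_3,y_4),$$
$$(G\otimes G')(y_1,y_2,y_3,y_4)=G(y_1,y_3)\,G'(y_2,y_4).$$
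The ladder $L_\ell(f;C,D)$ is $f\circ\mathcal C\circ f\circ\cdots\circ\mathcal C\circ f$, with $\ell$ factors $\mathcal C=C\otimes C+C\otimes D+D\otimes C$. Here $C$ and $D$ are regarded as independent of the sectors. The projection onto antisymmetric kernels is denoted by $\mathrm{Ant}$.

**Theorem II.5.** *There are positive constants* $\mathrm{const},\alpha_0,\varepsilon_0$, *depending only on $e,\varphi,M,r_0,r$ and $\mathrm B$, with* $\mathrm{const}\cdot\varepsilon_0<1$, *such that the following holds for all $j,\Sigma,\rho$ and all $\alpha\ge\alpha_0$.*

*Let $u,v\in\mathcal F_0(2;\Sigma)$ be antisymmetric, spin independent and particle number conserving. Let $X$ be a series, let $\mu,\Lambda>0$, and assume that*
$$|\check u(k)|,\,|\check v(k)|\le\tfrac12|ik_0-e(\mathbf k)|,\qquad |u|_{1,\Sigma}\le\mu(\Lambda+X)\mathfrak e_j(X),\qquad (1+\mu)(\Lambda+X_0)\le\frac{\varepsilon_0}{M^j}.$$
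*Define*
$$C=\frac{\nu^{(j)}}{ik_0-e-\check u},\qquad D=\frac{\nu^{(\ge j+1)}}{ik_0-e-\check v},\qquad {:}\mathcal W'{:}_D=\tilde\Omega_C\big({:}\mathcal W{:}_{C+D}\big).$$
*Suppose that $\mathcal W$ has a sectorized representative $w$ with $w_{0,2}=0$, and that $N=N_j(w;64\alpha)$ obeys $N_0\le\varepsilon_0\alpha$. Then $\mathcal W'$ has a sectorized representative $w'$ for which, with* $\mathrm{const}_\mu=(1+\mu)^{r_0+r}\,\mathrm{const}$,
$$N_j\big(w'-\tfrac12\phi JCJ\phi-w;\alpha\big)\le\frac{\mathrm{const}_\mu}{\alpha}\,\frac{N}{1-\frac{\rm const}\alpha N},\tag{II.2}$$
$$|w'_{0,2}|_{1,\Sigma}\le\frac{\mathrm{const}_\mu}{\alpha^8\rho_{0;2}}\,\frac{\mathfrak l}{M^j}\,\frac{N^2}{1-\frac{\rm const}\alpha N},\tag{II.3}$$
$$\Big|w'_{0,4}-w_{0,4}-\tfrac14\sum_{\ell\ge1}(-1)^\ell\,12^{\ell+1}\,\mathrm{Ant}\,L_\ell(w_{0,4};C,D)\Big|_{3,\Sigma}\le\frac{\mathrm{const}_\mu}{\alpha^{10}\rho_{0;4}}\,\mathfrak l\,\frac{N^2}{1-\frac{\rm const}\alpha N}.\tag{II.4}$$

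**Remark II.6.**

i) As in [FKTo3], $\mathcal W'$ is at first a formal power series in the kernels of $\mathcal W$. We construct a representative of this series and show that it converges absolutely.

ii) The constant of [FKTo3] also depends on $\mu$, although this is not displayed there. The dependence enters in the proof of Lemma XV.5 of that paper, where $\frac{1-z}{1-(1+\mu)z}=1+\mu z+\cdots$ is bounded by a multiple of $\frac1{1-z}$. We have made it explicit.

The rest of the paper proves the theorem. The letter $K$ denotes a constant that depends only on $e,\varphi,M,r_0,r,\mathrm B$ and may change from line to line. We take $\alpha_0$ large and $\varepsilon_0$ small compared with the finitely many $K$'s that occur. We abbreviate
$$\mathfrak e=\mathfrak e_j(X),\qquad \bar r=r_0+r,\qquad \lambda=(1+\mu)^{-1}.$$
If $A$ is a series, $A(\lambda t)$ has the coefficients $\lambda^{|\delta|}A_\delta$.

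We may assume that $w\neq0$, so that $N_0>0$. The right hand sides of (II.2–4) are then infinite wherever $N$ is. So fix a multiindex $\delta^*$ with $N_{\delta^*}<\infty$, and discard all monomials that do not divide $t^{\delta^*}$. Since every coefficient of $\mathfrak c_j$ is positive, the remaining coefficients of $\mathfrak c_j$, $X$, $\mathfrak e$ and $N$ are finite. In particular, only monomials of degree at most $\bar r$ remain.

## III. Bounds for Sectorized Propagators

Let $\mathbf k_s$ be the midpoint of the arc $s$. On the extended neighbourhood, the distance from $\mathbf k$ to its projection is at most $K|e(\mathbf k)|\le K\mathfrak l$. So there is a constant $K_1$ such that $|\mathbf k-\mathbf k_s|\le K_1\mathfrak l$ on $\tilde s$. The function
$$\chi_s(\mathbf k)=\varphi\big(|\mathbf k-\mathbf k_s|^2/(K_1\mathfrak l)^2\big)$$
therefore equals one on $\tilde s$. No partition of unity is needed.

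Call $s$ and $s'$ *close* if the supports of $\chi_s$ and $\chi_{s'}$ meet. By compactness and $\nabla e\ne0$, a level curve of $e$ in the extended neighbourhood meets a disc of radius $O(\mathfrak l)$ in length at most $K\mathfrak l$. Since each point of $F$ lies in at most three arcs, each sector is close to at most $K$ others, and $|\Sigma|\le K/\mathfrak l$.

Let $c((\xi,s),(\xi',s'))$ and $d((\xi,s),(\xi',s'))$ be the covariances defined by $\chi_s\chi_{s'}C$ and $\chi_s\chi_{s'}D$. They vanish unless $s$ and $s'$ are close.

**Lemma III.1.** *We have $|c|,|d|\le Kb^2$. Moreover, there is a constant $\gamma$ with the following property. Let $S,S'$ be real positive semidefinite $\kappa\times\kappa$ matrices with unit diagonal. On $\kappa$ copies of $\mathcal B\times\Sigma$, let $G$ be the covariance that equals $S_{ii'}c+S'_{ii'}d$ between copies $i\ne i'$ and vanishes within each copy. Then the Pfaffian of $G$ at any $n$ points is bounded by $(\gamma b)^n$.*

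**Proof:** We have $|C|,|D|\le2/|ik_0-e|$, and both are supported where $|ik_0-e|\le KM^{-j}$. Using $k_0$, $e$ and arc length on the level curves as coordinates,
$$\int d^3k\ \chi_s^2\,(|C|+|D|)\le K\mathfrak l\int_{k_0^2+e^2\le KM^{-2j}}\frac{dk_0\,de}{|ik_0-e|}\le Kb^2 .$$
The first claim follows by the Cauchy–Schwarz inequality.

Write $S_{ii'}=\langle\mathbf v_i,\mathbf v_{i'}\rangle$ with unit vectors $\mathbf v_i$, and let $\mathbf e_\uparrow,\mathbf e_\downarrow$ be orthonormal. For $a=0$ and $a'=1$, the number $S_{ii'}c(y,y')$ is the inner product of
$$\mathbf v_i\otimes\mathbf e_\sigma\otimes e^{-i\langle k,x\rangle}\chi_s|C|^{1/2}\qquad\text{and}\qquad\mathbf v_{i'}\otimes\mathbf e_{\sigma'}\otimes e^{-i\langle k,x'\rangle}\chi_{s'}C|C|^{-1/2},$$
with the last factors in $L^2(d^3k/(2\pi)^3)$. Both vectors have norm at most $Kb$. The other three terms of
$$G_{ii'}=S_{ii'}c+S'_{ii'}d-\delta_{ii'}c-\delta_{ii'}d$$
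have such representations too. Taking direct sums, so does $G$.

Since $G$ only pairs $a=0$ with $a=1$, its Pfaffian is either zero or, up to sign, a determinant of inner products of size $n/2$. Now apply Gram's inequality, $|\det\langle A_i,A'_{i'}\rangle|\le\prod_i\|A_i\|\,\|A_i'\|$. ∎

**Lemma III.2.** *For all $s,s'\in\Sigma$,*
$$\|c((\cdot,s),(\cdot,s'))\|_{1,\infty}(\lambda t)\le KM^j\mathfrak e .$$

**Proof:** For a function $G(k)$ with inverse Fourier transform $\hat G(x)$, set
$$[G]=\sum_\delta\frac{(\lambda t)^\delta}{\delta!}\int|x^\delta\hat G(x)|\,dx .$$
Then $[GG']\le[G][G']$ and $\sup|G|\le[G]_0$. We must bound $[\chi_s\chi_{s'}C]$.

*Step 1.* Let $g\in C_0^\infty(\mathbb R^2)$ be fixed. Let $h(\mathbf k)$ be supported within distance $K\mathfrak l$ of $\mathbf k_s$, with $|\partial^\beta h|\le K\mathfrak l^{-|\beta|}$ for $|\beta|\le r+2$. We claim that
$$\big[h(\mathbf k)\,g(M^jk_0,M^je(\mathbf k))\big]\le K\mathfrak c_j.\tag{III.1}$$

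Let $\mathbf n,\mathbf t$ be the unit normal and tangent to $F$ at $\mathbf k_s$. Substitute
$$k_0=M^{-j}k_0',\qquad \mathbf k=\mathbf k_s+M^{-j}k_1'\,\mathbf n+\mathfrak l\,k_2'\,\mathbf t .$$
Recall that $M^{-j}\le\mathfrak l\le1$ and $M^j\mathfrak l^2\le M$. On the support of $h$ we have $|\mathbf t\cdot\nabla e|\le K\mathfrak l$. Hence the $k'$ derivatives of $M^je$ of orders $1$ through $r+2$ are bounded by $K$ there. Also, $M^je=\pm|\nabla e(\mathbf k_s)|k_1'+O(1)$ by Taylor's theorem.

The rescaled function $H(k')$ is therefore supported in $|k'|\le K$. Its derivatives of order up to $r_0+2$ in $k_0'$ and up to $r+2$ in $\mathbf k'$ are bounded by $K$. By Cauchy–Schwarz and Plancherel,
$$\int|x'^\delta\hat H|\,dx'\le K\big\|(1+|x'|^2)\,x'^\delta\hat H\big\|_{L^2}\le K\qquad\text{for }\delta_0\le r_0,\ \delta_1+\delta_2\le r .$$
The substitution preserves the $L^1$ norm of the Fourier transform and stretches each position coordinate by at most $M^j$. This proves (III.1).

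*Step 2.* Choose $\tilde\nu\in C_0^\infty((0,\infty))$ equal to one on the support of $\nu$, and set
$$G_1=\frac{\chi_s\chi_{s'}\nu^{(j)}}{ik_0-e},\qquad G_2=\varphi\Big(\frac{|\mathbf k-\mathbf k_s|^2}{(2K_1\mathfrak l)^2}\Big)\frac{\tilde\nu(M^{2j}(k_0^2+e^2))}{ik_0-e},\qquad U=\sum_{s_1\text{ close to }s}\ \sum_{s_2}\check u_{s_1,s_2}.$$
By (III.1), $[G_1],[G_2]\le KM^j\mathfrak c_j$. Since $\mu\lambda\le1$, the hypotheses on $u$ give
$$[U]\le K|u|_{1,\Sigma}(\lambda t)\le K(\varepsilon_0M^{-j}+X)\,\mathfrak e .$$
So $Q=[U][G_2]$ obeys $Q\le K\mathfrak c_j(\varepsilon_0+M^jX)\mathfrak e$. In particular, $Q_0\le K\varepsilon_0\le\frac12$. On the support of $G_1$ we have $U=\check u$ and $G_2=1/(ik_0-e)$. Therefore
$$\chi_s\chi_{s'}C=G_1\sum_{n\ge0}(UG_2)^n,\qquad [\chi_s\chi_{s'}C]\le\frac{KM^j\mathfrak c_j}{1-Q}.$$

*Step 3.* If $A_0\le\frac12$, then, because $(A-A_0)^{\bar r+1}=0$,
$$\frac1{1-A}=\sum_{n=0}^{\bar r}\frac{(A-A_0)^n}{(1-A_0)^{n+1}},\qquad \frac1{(1-A)^2}=\sum_{n=0}^{\bar r}\frac{(n+1)(A-A_0)^n}{(1-A_0)^{n+2}}\le\frac K{1-A}.$$
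The second formula, with $A=M^jX$, and the obvious bound $\mathfrak c_j^2\le K\mathfrak c_j$ give $\mathfrak e^2\le K\mathfrak e$. As $1$, $\mathfrak c_j$ and $M^jX$ are all bounded by $\mathfrak e$, it follows that $Q\le K\mathfrak e$. The first formula then gives $\frac1{1-Q}\le K\mathfrak e$, and hence $\frac{\mathfrak c_j}{1-Q}\le K\mathfrak e$. ∎

## IV. Contraction Estimates

We now absorb all scale factors into the norms.

**Definition IV.1.**

i) For $f\in\mathcal F_m(n;\Sigma)$ set
$$|f|_p=|f|_{p,\Sigma}(\lambda t),\qquad \|f\|=\mathrm BM^j\,\mathfrak e\ b^{n-2}\,|f|_\Sigma(\lambda t).$$
When $m=0$, define $\|f\|_{\rm impr}$ in the same way, but omit the term with $p=5$. Thus $\|f\|_{\rm impr}=\|f\|$ if $n\le4$.

ii) For a sectorized Grassmann function $g$ and $\beta>0$, set $\|g\|_\beta=\sum_{m,n}\beta^n\|g_{m,n}\|$.

iii) A *line* is a propagator $\theta c+\theta'd$ with $\theta,\theta'\in[0,1]$.

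Since only degrees up to $\bar r$ occur,
$$\|g\|_\beta\le N_j(g;\beta)\le(1+\mu)^{\bar r}\|g\|_\beta.\tag{IV.1}$$
The norms are invariant under permutations of the legs, so antisymmetrization does not increase them. In the next lemma the kernels need not be antisymmetric.

**Lemma IV.2.** *Let $f\in\mathcal F_m(n;\Sigma)$ and $g\in\mathcal F_{m'}(n';\Sigma)$.*

i) *Let $h$ be obtained by integrating $q$ of the $\psi$ legs of $f$ against a function of those legs that is bounded by $(\beta b)^q$. Then $\|h\|\le\beta^q\|f\|$, and likewise for* $\|\cdot\|_{\rm impr}$.

ii) *Let $h$ be obtained by joining $f$ to $g$ by one or two lines, at least one of which is $c$. Then $\|h\|\le K\|f\|\,\|g\|$.*

iii) *Let $m=m'=0$, and let $h$ be obtained by joining $f$ to $g$ by three lines, at least one of which is $c$. Then* $\|h\|_{\rm impr}\le K\,\mathfrak l\,\|f\|\,\|g\|$.

iv) *Let $h\in\mathcal F_{m+1}(n-1;\Sigma)$ be obtained from $f$ by replacing one field $\psi(\xi,s)$ by $(CJ\phi)(\xi)$. Then $\|h\|\le K\|f\|$.*

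**Proof:** i) Every decay factor of $h$ is also one of $f$. So $|h|_p\le(\beta b)^q|f|_p$. Now use that $\rho_{m;n}$ is nondecreasing in $n$.

ii), iii) By part (i) and the bound $Kb^2$ on a line, the case of two lines reduces to that of one. So let the number of lines be $q\in\{1,3\}$, and suppose first that $m=m'=0$.

Fix all sectors, including those of the joined legs. Keep one line $c$ and bound the others by $Kb^2$. What remains is a chain of three kernels, whose $\|\cdot\|_{1,\infty}$ norm is at most
$$\|f\|_{1,\infty}\,\|c\|_{1,\infty}\,\|g\|_{1,\infty}.$$
Without decay factors, this follows by integrating along the chain towards the fixed point. A decay factor of $h$ either belongs to $f$ or to $g$, or is a sum of three decay factors, one each for $f$, $c$ and $g$. Expanding a product of type $\delta$ gives at most $\frac{\delta!}{\delta'!\,\delta''!\,\delta'''!}$ terms of type $(\delta',\delta'',\delta''')$. This is exactly the rule for multiplying the three series.

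Next we sum over sectors. Fix the sectors of $p$ legs of $h$, with $p$ odd. One of the two kernels, say $f$, carries an odd number $p_1$ of these legs. Given all sectors of $f$, there are at most $K$ choices for the sectors of the $q$ joined legs of $g$, because lines connect close sectors. For each choice, $p_2=p-p_1+q$ sectors of $g$ are fixed, and the sum over its other sectors is at most $|g|_{p_2}$. The sum over the free sectors of $f$, those of its joined legs included, is at most $|f|_{p_1}$. By Lemma III.2,
$$|h|_p\le KM^j\mathfrak e\ b^{2q-2}\sum_{\substack{p_1+p_2=p+q\\ p_1,p_2\text{ odd}}}|f|_{p_1}|g|_{p_2}.\tag{IV.2}$$
The weights in $|\cdot|_\Sigma$ obey
$$\mathfrak l^{-\frac{p-1}2}=\mathfrak l^{\frac{q-1}2}\ \mathfrak l^{-\frac{p_1-1}2}\ \mathfrak l^{-\frac{p_2-1}2}.$$
Moreover $p_1,p_2\le5$ if $q=1$ and $p\le5$, and also if $q=3$ and $p\le3$. Finally, $\rho_{0;n+n'-2q}\le\rho_{0;n}\rho_{0;n'}$. Multiplying (IV.2) by $\mathrm BM^j\mathfrak e\,b^{n+n'-2q-2}$ and by these weights gives both claims.

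It remains to treat $q=1$ in the presence of $\phi$ legs, where no decay factors occur. If $m=0$ and $m'\ge1$, integrate and sum first over $f$, with its joined leg fixed, then over $c$, then over $g$. This gives $|h|_1\le KM^j|f|_1|g|_1$. If $m,m'\ge1$, bound $c$ by its supremum to get $|h|_1\le K\mathfrak lM^{-j}|f|_1|g|_1$. In both cases (II.1) yields $|h|_\Sigma\le KM^j|f|_\Sigma|g|_\Sigma$ at $t=0$, which suffices.

iv) On a leg in sector $s$ we may replace $C$ by $c((\cdot,s),(\cdot,s))$, since $\chi_s=1$ on $\tilde s$. If $m=0$, Lemma III.2 and $|\Sigma|\le K/\mathfrak l$ give $|h|_1\le K\mathfrak l^{-1}M^j|f|_1$. If $m\ge1$, the supremum bound gives $|h|_1\le Kb^2|f|_1$. By the last two conditions of (II.1), $|h|_\Sigma\le Kb\,|f|_\Sigma$ in both cases. ∎

## V. The Wick Ordered Flow

For $0\le\tau\le1$ set $d_\tau=d+(1-\tau)c$, and define $w^\tau$ by
$${:}w^\tau{:}_{d_\tau}=\Omega_{\tau c}\big({:}w{:}_{c+d}\big).$$
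Thus $w^0=w$. As a formal power series in the kernels of $w$, each coefficient of $w^\tau$ is a finite sum of graphs that are connected by $c$ lines. Every such graph converges absolutely, because $c$ is integrable and all lines are bounded. The algebraic identities below are identities between these graphs. They may therefore be checked as if there were only finitely many generators.

**Lemma V.1.** *The series*
$$w'=\tfrac12\phi JCJ\phi+w^1(\phi,\psi+CJ\phi)$$
*is a sectorized representative for $\mathcal W'$. Furthermore, $L_\ell(w_{0,4};C,D)=L_\ell(w_{0,4};c,d)$.*

**Proof:** The translation rule for Gaussian integrals reads
$$\int e^{\phi J\zeta}\,G(\zeta)\,d\mu_C(\zeta)=e^{\frac12\phi JCJ\phi}\int G(\zeta+CJ\phi)\,d\mu_C(\zeta).$$
Wick ordering commutes with translations of $\psi$. Hence $\mathcal W'=\frac12\phi JCJ\phi+\mathcal W''(\phi,\psi+CJ\phi)$, where ${:}\mathcal W''{:}_D=\Omega_C({:}\mathcal W{:}_{C+D})$.

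Consider a graph of $\mathcal W'$ whose external $\psi$ momenta lie in the $j^{\rm th}$ neighbourhood. As $C$ and $D$ are supported there, so are all $\psi$ momenta at all of its vertices. Each vertex $W_{m,n}$ may therefore be replaced by the sector sum of $w_{m,n}$. A propagator that joins legs in sectors $s$ and $s'$ may then be multiplied by $\chi_s\chi_{s'}$ without changing the graph. This turns $C,D$ into $c,d$, and it applies to the ladders as well. The uncontracted legs keep their support property. ∎

Let $\partial_y$ be the left derivative with respect to $\psi(y)$. For copies $\psi_1,\psi_2,\dots$ of $\psi$, let $\partial^i_y$ act on $\psi_i$. For a covariance $G$ set
$$\Delta_G=\tfrac12\int dy\,dy'\,G(y,y')\,\partial_{y'}\partial_y,\qquad \Delta^{ii'}_G=\int dy\,dy'\,G(y,y')\,\partial^{i'}_{y'}\partial^i_y\quad(i\ne i').$$
These operators commute. Convolution with $d\mu_G$ is $\exp\Delta_G$, so that ${:}g{:}_G=\exp(-\Delta_G)g$. The brackets $\langle\,\cdot\,\rangle$ set all copies equal to $\psi$. The field $\phi$ is a spectator and is suppressed.

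**Lemma V.2.**
$$\frac{d}{d\tau}w^\tau=\frac12\Big\langle\Delta_c^{12}\exp\big(\Delta^{12}_{d_\tau}\big)\,w^\tau(\psi_1)\,w^\tau(\psi_2)\Big\rangle.\tag{V.1}$$

**Proof:** Set $V=\Omega_{\tau c}({:}w{:}_{c+d})$. Then $\frac d{d\tau}e^V=\Delta_ce^V$. Since $V$ is even, this says
$$\frac{dV}{d\tau}=\Delta_cV+\tfrac12\big\langle\Delta_c^{12}V(\psi_1)V(\psi_2)\big\rangle .$$
In the derivative of $w^\tau=\exp(\Delta_{d_\tau})V$, the term $\Delta_cV$ cancels against $\frac{d}{d\tau}\Delta_{d_\tau}=-\Delta_c$. Now move $\exp\Delta_{d_\tau}$ inside the brackets. By the chain rule, $\Delta_{d_\tau}$ becomes the sum of the Laplacian in $\psi_1$, the Laplacian in $\psi_2$, and $\Delta^{12}_{d_\tau}$. The first two turn each $V$ into $w^\tau$. ∎

**Proposition V.3.** *The part $w^{\tau,\kappa}$ of $w^\tau$ that has order $\kappa$ in $w$ obeys*
$$\|w^{\tau,\kappa}\|_{3\alpha}\le(K/\alpha^2)^{\kappa-1}N^\kappa\qquad\text{for all }0\le\tau\le1 .$$

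**Proof:** We have $w^{\tau,1}=w$. We claim that
$$w^{\tau,\kappa}=\frac1{\kappa!}\sum_T\int_{[0,\tau]^{T}}\Big\langle\exp\Big(\sum_{i<i'}\Delta^{ii'}_{d_{\tau_{ii'}}}\Big)\prod_{\{i,i'\}\in T}\Delta_c^{ii'}\ \prod_{i=1}^\kappa w(\psi_i)\Big\rangle.\tag{V.2}$$
Here $T$ runs over the trees on $\{1,\dots,\kappa\}$. There is one integration parameter for each edge, and $\tau_{ii'}$ is the largest parameter on the path from $i$ to $i'$.

Indeed, differentiating the right hand side with respect to $\tau$ sets the largest parameter equal to $\tau$. Removing that edge leaves two trees, on complementary sets $I$ and $I'$, and $\tau_{ii'}=\tau$ for all $i\in I$, $i'\in I'$. When the copies in $I$ are identified with each other, and likewise those in $I'$, the operator $\sum_{i\in I,\,i'\in I'}\Delta_G^{ii'}$ becomes $\Delta^{12}_G$. There are $\binom\kappa{\kappa_1}$ choices of $I$ with $|I|=\kappa_1$, and each splitting is counted twice. So the right hand sides of (V.2) obey (V.1) order by order. They vanish at $\tau=0$ for $\kappa\ge2$. Hence (V.2) follows by induction.

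Set $\tau_{ii}=0$. For each $\theta>0$, the condition $\tau_{ii'}<\theta$ defines an equivalence relation, whose indicator matrix is positive semidefinite. Therefore
$$S_{ii'}=1-\tau_{ii'}=\int_0^1\mathbf 1(\tau_{ii'}<\theta)\,d\theta$$
is positive semidefinite. So the exponential in (V.2) is convolution with a Gaussian measure as in Lemma III.1, with $S'_{ii'}=1$.

By Wick's rule, this convolution is a sum over subsets of the legs, each subset being integrated against a Pfaffian. By Lemma IV.2.i, a kernel $h$ with $n$ legs of type $\psi$ then contributes at most
$$(\beta+\gamma)^n\|h\|\tag{V.3}$$
to the norm $\|\cdot\|_\beta$. We take $\alpha_0\ge\gamma$.

Let $\Phi(\beta)=\|w\|_\beta$. If vertex $i$ has degree $q_i$ in $T$ and has $n_i$ legs of type $\psi$, the tree lines can be attached to it in $n_i!/(n_i-q_i)!$ ways. Using Lemma IV.2.ii for each edge, and then (V.3),
$$\|w^{\tau,\kappa}\|_{3\alpha}\le\frac{K^{\kappa-1}}{\kappa!}\sum_T\prod_{i=1}^\kappa\Phi^{(q_i)}(4\alpha).$$
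For $\kappa\ge2$, Cayley's formula states that there are $(\kappa-2)!/\prod_i(q_i-1)!$ trees with degrees $q_1,\dots,q_\kappa$. These degrees obey $\sum_i q_i=2\kappa-2$, so that $\prod_i q_i\le\prod_i2^{q_i-1}=2^{\kappa-2}$. Consequently
$$\|w^{\tau,\kappa}\|_{3\alpha}\le\Big(\frac{2K}{\alpha^2}\Big)^{\kappa-1}\Big(\sum_{q\ge0}\frac{\alpha^q}{q!}\Phi^{(q)}(4\alpha)\Big)^\kappa=\Big(\frac{2K}{\alpha^2}\Big)^{\kappa-1}\Phi(5\alpha)^\kappa .$$
Finally, $\Phi(5\alpha)\le N$ by (IV.1). ∎

The series for $w^\tau$ thus converges absolutely, uniformly in $\tau$. The same estimate with two vertices shows that the right hand side of (V.1) is a bounded bilinear map from $\|\cdot\|_{3\alpha}$ to $\|\cdot\|_\alpha$. So (V.1), integrated over $\tau$, holds for the sum of the series.

**Definition V.4.** We write $A\lesssim A'$ if $A\le\dfrac{KA'}{1-KN/\alpha}$.

Such relations may be added, multiplied and chained, because $\frac1{1-Z}\,\frac1{1-Z'}\le\frac1{1-Z-Z'}$. Clearly $N/\alpha\lesssim1$. If $A$ has finite coefficients, then
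$$A\lesssim\tfrac N\alpha A+A'\quad\Longrightarrow\quad A\lesssim A'.\tag{V.4}$$
To see this, iterate the hypothesis. The series multiplying $A$ has constant term less than one, so its powers tend to zero, and we obtain $A\le KA'/(1-2KN/\alpha)$.

In this notation, Proposition V.3 gives, uniformly in $\tau$,
$$\|w^\tau\|_{3\alpha}\lesssim N,\qquad \|w^\tau-w\|_{3\alpha}\lesssim N/\alpha.\tag{V.5}$$

## VI. Overlapping Loops and Ladders

Set $\phi=0$ in (V.1), and write $f_n=w^\tau_{0,n}$. Only even $n$ occur, and $\|f_n\|\lesssim\alpha^{-n}N$ by (V.5). A dot denotes $d/d\tau$. In (V.1), insert
$$\exp\Delta=1+\Delta+\Delta^2\int_0^1(1-\theta)\exp(\theta\Delta)\,d\theta,\qquad\Delta=\Delta^{12}_{d_\tau}.$$
The first two terms join the vertices by one and by two lines. Let $R_n$ be the $n$ legged kernel produced by the last term.

**Lemma VI.1.** *For $n=2,4$, we have $\|R_n\|\lesssim\mathfrak l\,\alpha^{-n-6}N^2$.*

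**Proof:** The operator $\Delta_c^{12}\Delta^2$ joins two vertices by three lines, one of which is $c$. So Lemma IV.2.iii applies. The operator $\exp(\theta\Delta)$ is a convolution as in Lemma III.1, with $\kappa=2$, $S_{12}=\theta(1-\tau)$ and $S'_{12}=\theta$. The bound (V.3) also holds for $\|\cdot\|_{\rm impr}$, and $\|R_n\|=\|R_n\|_{\rm impr}$. Therefore
$$\alpha^n\|R_n\|\le K\mathfrak l\Big(\sum_{n'}\binom{n'}3(2\alpha)^{n'-3}\|f_{n'}\|\Big)^2\le K\mathfrak l\,\alpha^{-6}\|w^\tau\|_{3\alpha}^2 .$$
Now use (V.5). ∎

**Proposition VI.2.** $\ \sup_\tau\|f_2\|\lesssim\mathfrak l\,\alpha^{-8}N^2$.

**Proof:** Apart from $R_2$, the terms of $\dot f_2$ consist of $f_2$ joined to $f_2$ by one line, or of $f_2$ joined to $f_4$ by two lines. At $\tau=0$ we have $f_2=w_{0,2}=0$. Let $A=\sup_\tau\|f_2\|$, which is finite by (V.5). Integrating over $\tau$ and using Lemmas IV.2.ii and VI.1,
$$A\lesssim(\alpha^{-2}+\alpha^{-4})N\,A+\mathfrak l\,\alpha^{-8}N^2 .$$
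Apply (V.4). ∎

**Proposition VI.3.**
$$\Big\|w^1_{0,4}-w_{0,4}-\tfrac14\sum_{\ell\ge1}(-1)^\ell\,12^{\ell+1}\,\mathrm{Ant}\,L_\ell(w_{0,4};c,d)\Big\|\lesssim\mathfrak l\,\alpha^{-10}N^2 .$$

**Proof:** Write $f=w_{0,4}$ and set
$$P=(c+d)\otimes(c+d)-d_\tau\otimes d_\tau=\tau\,\big(c\otimes(c+d)+d_\tau\otimes c\big).$$
Then $\dot P=c\otimes d_\tau+d_\tau\otimes c$. Each term of $P$ and of $\dot P$ is a pair of lines, one of which is $c$. Also, $P=0$ at $\tau=0$, and $P=c\otimes c+c\otimes d+d\otimes c$ at $\tau=1$.

*The equation for $f_4$.* Apart from $R_4$, the terms of $\dot f_4$ are of three kinds:

- $f_2$ joined to $f_4$ by one line;
- $f_2$ joined to $f_6$ by two lines;
- $f_4$ joined to $f_4$ by two lines.

In the last kind there are $12\cdot12$ choices of legs. Pairing the first with the third and the second with the fourth of four adjacent fields produces a minus sign. With the factor $\frac12$ of (V.1), the term is
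$$-72\,\mathrm{Ant}\big(f_4\circ(c\otimes d_\tau)\circ f_4\big)=-36\,\mathrm{Ant}\big(f_4\circ\dot P\circ f_4\big).$$
By Lemma IV.2.ii and Proposition VI.2, the first two kinds have norm $\lesssim\mathfrak l\,\alpha^{-12}N^3\lesssim\mathfrak l\,\alpha^{-10}N^2$. Together with Lemma VI.1, this gives
$$\dot f_4=-36\,\mathrm{Ant}\big(f_4\circ\dot P\circ f_4\big)+R,\qquad\|R\|\lesssim\mathfrak l\,\alpha^{-10}N^2.\tag{VI.1}$$

*The equation for the ladders.* Set
$$\Gamma=\sum_{\ell\ge0}(-12)^\ell\,f\,(\circ\,P\circ f)^\ell,\qquad H=\Gamma-f=-12\,f\circ P\circ\Gamma .$$
By Lemma IV.2.ii, this series and its $\tau$ derivative converge, and $\|\Gamma\|\lesssim\alpha^{-4}N$. Differentiating term by term,
$$\dot\Gamma=-12\,\Gamma\circ\dot P\circ\Gamma.\tag{VI.2}$$

The kernel $H$ is antisymmetric in its first two arguments and in its last two. It is symmetric under exchange of the two pairs, because $f$ and $P$ are. Hence
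$$3\,\mathrm{Ant}\,H=H+H^\times,\qquad H^\times(y_1,y_2,y_3,y_4)=H(y_1,y_4,y_2,y_3)-H(y_1,y_3,y_2,y_4).$$
Define
$$E=f_4-f-3\,\mathrm{Ant}\,H .$$
Then $E$ vanishes at $\tau=0$, and at $\tau=1$ it is the kernel to be estimated. Since $f_4-\Gamma=E+H^\times$, equations (VI.1) and (VI.2) give
$$\dot E=-36\,\mathrm{Ant}\Big((E+H^\times)\circ\dot P\circ f_4+\Gamma\circ\dot P\circ(E+H^\times)\Big)+R.\tag{VI.3}$$

*The crossed terms.* Let $g$ be $f_4$ or $\Gamma$. In both terms of $H^\times$, one of the legs $y_3,y_4$ belongs to the factor $f$ of $H=-12\,f\circ P\circ\Gamma$, and the other to the factor $\Gamma$. The same is true of $y_1,y_2$. So every term of $H^\times\circ\dot P\circ g$ or of $g\circ\dot P\circ H^\times$ is a triangle. In it, $f$ and $\Gamma$ are joined by the two lines of $P$, and $g$ is joined to each of them by one line of $\dot P$.

One line of $\dot P$ is $c$. Use it to merge $g$ with the kernel at its other end, and bound the resulting six legged kernel by Lemma IV.2.ii. This kernel is joined to the remaining one by three lines, namely the other line of $\dot P$ and both lines of $P$. One of the lines of $P$ is $c$. By Lemma IV.2.iii, the norm of the triangle is at most
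$$K\mathfrak l\,\|f\|\,\|\Gamma\|\,\|g\|\lesssim\mathfrak l\,\alpha^{-12}N^3\lesssim\mathfrak l\,\alpha^{-10}N^2 .$$

*Conclusion.* Let $A=\sup_\tau\|E\|$, which is finite by the bounds on $f_4$ and $\Gamma$. Integrate (VI.3), and use Lemma IV.2.ii for the terms containing $E$. This gives
$$A\lesssim\alpha^{-4}N\,A+\mathfrak l\,\alpha^{-10}N^2 .$$
Apply (V.4). ∎

**Proof of Theorem II.5:** Take the representative $w'$ of Lemma V.1. By Lemma IV.2.iv, the binomial theorem and (V.5),
$$\big\|w^1(\phi,\psi+CJ\phi)-w^1\big\|_\alpha\le\sum_{m,n}\big((\alpha+K)^n-\alpha^n\big)\|w^1_{m,n}\|\le\frac K\alpha\|w^1\|_{2\alpha}\lesssim\frac N\alpha .$$
Here we used that $(1+z)^n-1\le2^nz$ for $0\le z\le1$. Adding the second bound of (V.5) and applying (IV.1) gives (II.2).

The shift by $CJ\phi$ does not affect kernels without $\phi$ legs. So $w'_{0,n}=w^1_{0,n}$. Since $\mathfrak e\ge1$, Definition IV.1 gives
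$$|g|_{1,\Sigma}\le\frac{(1+\mu)^{\bar r}}{\mathrm BM^j\rho_{0;2}}\,\|g\|\quad\text{for }g\in\mathcal F_0(2;\Sigma),\qquad |g|_{3,\Sigma}\le\frac{(1+\mu)^{\bar r}}{\mathrm B^2\rho_{0;4}}\,\|g\|\quad\text{for }g\in\mathcal F_0(4;\Sigma).$$
Thus Proposition VI.2 implies (II.3). Proposition VI.3 and the second statement of Lemma V.1 imply (II.4). ∎

## References

[AR] A. Abdesselam, V. Rivasseau, **Explicit Fermionic Tree Expansions**, Lett. Math. Phys. 44 (1998), 77–88.

[BGM] G. Benfatto, A. Giuliani, V. Mastropietro, **Fermi Liquid Behavior in the 2D Hubbard Model at Low Temperatures**, Ann. Henri Poincaré 7 (2006), 809–898.

[BK] D. Brydges, T. Kennedy, **Mayer Expansions and the Hamilton–Jacobi Equation**, J. Stat. Phys. 48 (1987), 19–49.

[DR] M. Disertori, V. Rivasseau, **Interacting Fermi Liquid in Two Dimensions at Finite Temperature, Parts I and II**, Commun. Math. Phys. 215 (2000), 251–290 and 291–341.

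[FKTo1–3] J. Feldman, H. Knörrer, E. Trubowitz, **Single Scale Analysis of Many Fermion Systems. Part 1: Insulators; Part 2: The First Scale; Part 3: Sectorized Norms**, arXiv:math-ph/0209040, 0209041, 0209042.

[FKTr1,2] J. Feldman, H. Knörrer, E. Trubowitz, **Convergence of Perturbation Expansions in Fermionic Models. Part 1: Nonperturbative Bounds; Part 2: Overlapping Loops**, arXiv:math-ph/0209045, 0209046.

[FMRT] J. Feldman, J. Magnen, V. Rivasseau, E. Trubowitz, **An Infinite Volume Expansion for Many Fermion Green's Functions**, Helv. Phys. Acta 65 (1992), 679–721.

[FST] J. Feldman, M. Salmhofer, E. Trubowitz, **Perturbation Theory around Non-Nested Fermi Surfaces I. Keeping the Fermi Surface Fixed**, J. Stat. Phys. 84 (1996), 1209–1336.

[GK] K. Gawędzki, A. Kupiainen, **Gross–Neveu Model through Convergent Perturbation Expansions**, Commun. Math. Phys. 102 (1985), 1–30.

[L] A. Lesniewski, **Effective Action for the Yukawa₂ Quantum Field Theory**, Commun. Math. Phys. 108 (1987), 437–467.

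[OS] P. Obernolte, M. Salmhofer, **Integrating Polchinski's Equation by Convergent Binary Tree Expansions**, arXiv:2606.21644.

[P] J. Polchinski, **Renormalization and Effective Lagrangians**, Nucl. Phys. B 231 (1984), 269–295.

[S] M. Salmhofer, **Continuous Renormalization for Fermions and Fermi Liquid Theory**, Commun. Math. Phys. 194 (1998), 249–295.

[SW] M. Salmhofer, C. Wieczerkowski, **Positivity and Convergence in Fermionic Quantum Field Theory**, J. Stat. Phys. 99 (2000), 557–586.

[W] C. Wieczerkowski, **Symanzik's Improved Actions from the Viewpoint of the Renormalization Group**, Commun. Math. Phys. 120 (1988), 149–176.

## Notation

| Symbol | Description | Reference |
|---|---|---|
| $\mathfrak l,\ \Sigma,\ \tilde s$ | sector length, sectorization, extended sector | Definition II.1 |
| $\lvert\cdot\rvert_{p,\Sigma},\ \lvert\cdot\rvert_\Sigma,\ N_j$ | sectorized norms | Definition II.2 |
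| $\mathfrak c_j,\ \mathfrak e_j(X),\ b$ | scale factors | Definition II.2 |
| $N$ | $N_j(w;64\alpha)$ | Theorem II.5 |
| $K,\ \bar r,\ \lambda$ | generic constant, $r_0+r$, $(1+\mu)^{-1}$ | end of §II |
| $c,\ d$ | sectorized covariances | §III |
| $\lVert\cdot\rVert,\ \lVert\cdot\rVert_{\rm impr},\ \lVert\cdot\rVert_\beta$ | normalized norms | Definition IV.1 |
| $d_\tau,\ w^\tau$ | interpolating covariance and interaction | §V |
| $\lesssim$ | inequality up to a factor $K/(1-KN/\alpha)$ | Definition V.4 |
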